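\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator\conv{conv}

\title{\bf Counting Moduli of Tropical Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
We give a short proof of the theorem of Brodsky, Joswig, Morrison and Sturmfels that tropical plane
curves of genus $g \geq 4$ have $2g+1$ moduli, except in genus $7$, where they have $16$.
The proof is self-contained and uses no algebraic geometry. It combines one rank computation with a
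bound on the number of vertices of a lattice polygon.
\end{abstract}

\section{Introduction}

Let $P$ be a convex lattice polygon with $g \geq 2$ interior lattice points, and let $\Delta$ be a
regular unimodular triangulation of $P$. A tropical curve $C$ dual to $\Delta$ has a vertex for each
triangle, a bounded edge for each interior edge, and a ray for each boundary edge of $\Delta$.
Delete the rays, prune leaves until none remain, and merge the two edges at each $2$-valent vertex.
The result is the \emph{skeleton} of $C$. It is a trivalent graph with $3g-3$ edges, metrized by
lattice length.

The length vectors of these skeletons, together with their limits, form a cone $\M_\Delta$ in
$\R^{3g-3}$. Inside the moduli space of metric graphs, $\M_P$ denotes the union of the cones
$\M_\Delta$ for fixed $P$, and $\M_g^{\rm planar}$ denotes the union of the spaces $\M_P$ for
fixed $g$. The dimension of such a union is the largest dimension of one of its cones. These spaces
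were introduced by Brodsky, Joswig, Morrison and Sturmfels, who proved the following result
\cite[Theorem 1.1]{BJMS}.

\begin{theorem}
\label{thm:main}
For every $g \geq 2$, some lattice polygon $P$ with $g$ interior lattice points has a honeycomb
triangulation $\Delta$ such that
\begin{equation}
\label{eq:main}
\dim(\M_g^{\rm planar}) \,=\, \dim(\M_P) \,=\, \dim(\M_\Delta) \,=\,
\begin{cases}
\, 3 & \text{if } g = 2, \\
\, 6 & \text{if } g = 3, \\
\, 16 & \text{if } g = 7, \\
\, 2g+1 & \text{otherwise}.
\end{cases}
\end{equation}
\end{theorem}

A \emph{honeycomb triangulation} is one that is cut out by the lines on which $x$, $y$ or $x+y$ is
an integer. The numbers in \eqref{eq:main} are those expected from algebraic geometry: Castryck and
Voight \cite{CV} found them as the dimensions of the moduli spaces of nondegenerate curves.

The hard part of Theorem \ref{thm:main} is the upper bound. In \cite{BJMS} it is deduced from
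\cite{CV} by tropicalizing the classical moduli space. The proof in \cite{CV} rests in turn on
automorphism groups of toric surfaces, on the dimension of the trigonal locus, and on the
classification of polygons with one interior lattice point. The later papers \cite{CDJMS, EEH} also
refer to \cite{CV} for this bound.

We replace that chain of results by two elementary inequalities. Let $Q$ be the \emph{interior
hull} of $P$, that is, the convex hull of its interior lattice points. Suppose that $Q$ has $v$
vertices and $i$ interior lattice points. Interiors and boundaries are always taken in $\R^2$, so
a segment has $v=2$ and $i=0$. The two inequalities are
\[
\dim(\M_\Delta) \,\leq\, 2g-3+(v-i) \qquad \text{and} \qquad v-i \,\leq\, 4 .
\]
The first holds for all $\Delta$, with equality for honeycombs. The second fails only for a hexagon
with seven lattice points, and this accounts for the exception in genus $7$.

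Both have antecedents. The honeycomb equality is \cite[Lemma 4.2]{BJMS}, and we follow that paper
in asking which cycle equations of $C$ survive in the skeleton. Coles, Dutta, Jiang, Morrison and
Scharf \cite[Theorem 1.2]{CDJMS} computed $\dim(\M_\Delta)$ for all $\Delta$ with $\dim(Q)=2$, by a
sequence of lemmas on radial edges. Our Proposition \ref{prop:rank} is a version of their formula;
compare \cite[Theorem 2.1]{EEH}. The second inequality is a weak form of known estimates for lattice
polygons \cite{Ark, Rab, Sim}. Our proof of it uses the pentagon theorem of Arkinstall \cite{Ark}
and the comparison of a polygon with its interior hull, as in Rabinowitz \cite{Rab}. What we add is
a short derivation of the rank formula, valid for all $P$ at once, and the observation that these
two ingredients suffice for Theorem \ref{thm:main}. None of the results just quoted is assumed.

Section \ref{sec:cycles} contains the rank computation and the first inequality.
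Section \ref{sec:polygons} is devoted to the second. In Section \ref{sec:honeycombs} we treat
honeycombs and deduce Theorem \ref{thm:main}.

\section{Cycles and Equations}
\label{sec:cycles}

In this section we find all linear equations that hold on $\M_\Delta$. Write $A = P \cap \Z^2$, let
$I \subset A$ be the set of the $g$ interior points, and let $E$ be the set of interior edges of
$\Delta$.

We first recall how edge lengths depend on heights. Extend $h \in \R^A$ to a function that is affine
on each triangle $T$ of $\Delta$, with gradient $\nabla_T$. If $T$ lies to the right and $T'$ to the
left of the edge from $p$ to $q$, then
\begin{equation}
\label{eq:jump}
\nabla_{T'} - \nabla_T \,=\, \ell_{pq} \cdot J(q-p)
\end{equation}
for a real number $\ell_{pq} = \ell_{qp}$. Here $J$ is the counterclockwise rotation by a right
angle. This defines a linear map $\lambda : \R^A \to \R^E$, $h \mapsto \ell$. The heights that induce
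$\Delta$ are those for which all $\ell_{pq}$ are positive. They form an open cone, which is nonempty
because $\Delta$ is regular. For such $h$, the curve $C$ has the vertices $-\nabla_T$, and
$\ell_{pq}$ is the lattice length of the edge dual to $pq$. Let $\kappa: \R^E \to \R^{3g-3}$ be the
surjection that adds these lengths along each edge of the skeleton. Then
\[
\dim(\M_\Delta) \,=\, \dim \kappa(W), \qquad \text{where } \, W = \lambda(\R^A).
\]
Summing \eqref{eq:jump} around a point $p \in I$ gives two \emph{cycle equations} that hold on $W$:
\begin{equation}
\label{eq:cycle}
\sum_{q \,:\, pq \in E} \ell_{pq}\,(q-p) \,=\, 0 .
\end{equation}

\begin{example}
Take the honeycomb triangulation of $[0,3] \times [0,4]$, and let $p = (1,2)$. Number the six edges
at $p$ counterclockwise, starting with the direction $(1,0)$. Then \eqref{eq:cycle} reads
\[
\ell_1 + \ell_6 = \ell_3+\ell_4 \qquad \text{and} \qquad \ell_2+\ell_3 = \ell_5+\ell_6 .
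\]
The triangle between the third and fourth edges has a side on the line $x=0$, so the skeleton
records only the sum $\ell_3+\ell_4$. The first equation survives in the skeleton, and the second
does not. The survivor is the component of \eqref{eq:cycle} perpendicular to that side.
\end{example}

This is the general rule. Call an edge of $\Delta$ \emph{outer} if the line it spans misses
$Q = \conv(I)$. Both endpoints of such an edge lie in $\partial P$. For $p \in I$ we set
\[
L_p \,=\, {\rm span} \bigl\{\, q-q' \,:\, pqq' \text{ is a triangle of $\Delta$ and $qq'$ is outer} \,\bigr\}
\,\subseteq\, \R^2 .
\]

\begin{proposition}
\label{prop:rank}
The codimension of $\,\M_\Delta$ in $\R^{3g-3}$ equals $\,\sum_{p \in I} (2 - \dim L_p)$.
\end{proposition}

\begin{proof}
Since $\kappa$ is surjective, this codimension is the dimension of the space of linear forms on
$\R^E$ that vanish on $W$ and factor through $\kappa$. We examine the two conditions in turn.

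Choose a vector $n_p \in \R^2$ for each $p \in I$, and set $n_p = 0$ for $p \in A \setminus I$.
Pairing \eqref{eq:cycle} with $n_p$ and summing over $p$, we obtain a form that vanishes on $W$:
\[
\varphi_n(\ell) \,=\, \sum_{pq \in E} \langle n_p - n_q,\, q-p \rangle \, \ell_{pq} .
\]
The map $n \mapsto \varphi_n$ is injective. Indeed, suppose $\varphi_n = 0$. If $pqq'$ is a triangle
with $n_q = n_{q'} = 0$, then either $p \in \partial P$, or $n_p$ is perpendicular to both $q-p$ and
$q'-p$. In each case $n_p = 0$. Starting at a boundary edge and passing through adjacent triangles,
we get $n=0$. Next, the kernel of $\lambda$ consists of the affine functions, so $\dim W = \#A-3$.
Euler's formula gives $\#E = \#A + 2g-3$. Thus $W$ has codimension $2g$, and every form that vanishes
on $W$ equals $\varphi_n$ for a unique $n$.

We claim that the edges and rays of $C$ that are discarded in forming the skeleton are exactly the
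duals of the outer edges. An edge of $\Delta$ with an endpoint in $I$ is not outer, and its dual lies
on a cycle, so it is kept. An edge in $\partial P$ is outer, and its dual is a ray. Any other edge
cuts $P$ into two pieces, its line contains no point of $I$, and its dual is a bridge of $C$. That
bridge is kept if and only if there is a cycle on each side of it. This means that both pieces
meet $I$, or equivalently, that the edge is not outer. The claim follows.

Consequently, a form $\sum c_{pq} \ell_{pq}$ factors through $\kappa$ if and only if
\begin{itemize}
\item[(a)] $c_{qq'} = 0$ for every outer edge $qq' \in E$, and
\item[(b)] $c_{pq} = c_{pq'}$ for every triangle $pqq'$ whose only outer side is $qq'$.
\end{itemize}
The form $\varphi_n$ always satisfies (a), since $n_q = n_{q'} = 0$ when $qq'$ is outer.
Condition (b) becomes $\langle n_p, q-q' \rangle = 0$. This is automatic for $p \in \partial P$.
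For $p \in I$ the sides $pq$ and $pq'$ are never outer, so the conditions at $p$ say precisely that
$n_p \perp L_p$. Hence our space of forms is isomorphic to $\bigoplus_{p \in I} L_p^\perp$.
\end{proof}

\begin{corollary}
\label{cor:bound}
Every regular unimodular triangulation $\Delta$ of $P$ satisfies
\begin{equation}
\label{eq:bound}
\dim(\M_\Delta) \,\leq\, 2g-3+v-i .
\end{equation}
\end{corollary}

\begin{proof}
Let $pqq'$ be a triangle with $p \in I$ and $qq'$ outer. By unimodularity, the affine function $f$
with $f(q) = f(q') = 0$ and $f(p) = 1$ takes integer values on $\Z^2$. It has no zero on $Q$, so it
is positive on $I$, and hence $f \geq 1$ on $Q$. Therefore the line through $p$ parallel to $qq'$
supports $Q$. No supporting line passes through an interior point of $Q$, and only one passes through
a boundary point that is not a vertex. Thus
\begin{equation}
\label{eq:local}
\dim L_p \,\leq\,
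\begin{cases}
\,0 & \text{if $p$ is in the interior of $Q$}, \\
\,1 & \text{if $p \in \partial Q$ is not a vertex}, \\
\,2 & \text{if $p$ is a vertex of $Q$}.
\end{cases}
\end{equation}
By Proposition \ref{prop:rank}, we have $\dim(\M_\Delta) \leq (3g-3) - 2i - (g-i-v) = 2g-3+v-i$.
\end{proof}

\section{Lattice Polygons}
\label{sec:polygons}

Our next task is to bound $v-i$. All polygons in this section are convex and two-dimensional.
We start with the pentagon theorem and its standard proof by parity.

\begin{lemma}
\label{lem:pentagon}
A lattice polygon with at least five vertices has an interior lattice point.
\end{lemma}

\begin{proof}
Among the lattice pentagons contained in it, take one of least area. Two of the five vertices,
say $a$ and $b$, agree modulo $2$, so their midpoint $m$ is a lattice point. If $ab$ were an edge,
then replacing $b$ by $m$ would give a smaller pentagon. So $ab$ is a diagonal, and $m$ is an
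interior point.
\end{proof}

Call a lattice hexagon \emph{exceptional} if its only lattice points are its six vertices and one
interior point.

\begin{proposition}
\label{prop:vertices}
Let $Q$ be a lattice polygon with $v$ vertices and $i$ interior lattice points.
Then $v \leq i+4$, unless $Q$ is an exceptional hexagon.
\end{proposition}

\begin{proof}
We use induction on $i$. The case $i=0$ is Lemma \ref{lem:pentagon}. Let $i \geq 1$, and let $R$ be
the interior hull of $Q$. We rely on the following observation.
\begin{itemize}
\item[$(*)$] If an open half-plane $H$ misses $R$, and its boundary line contains two lattice points
of $Q$, then $H$ contains at most two vertices of $Q$.
\end{itemize}
Indeed, three such vertices and the two points on the line would be the vertices of a convex
pentagon. By Lemma \ref{lem:pentagon}, this would give an interior lattice point of $Q$ in $H$.

Suppose first that $R$ is a point or a segment. Choose a line that contains $R$ and at least two
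lattice points of $Q$. At most two vertices of $Q$ lie on this line, and by $(*)$ at most two lie on
each side. Hence $v \leq 6$, and we are done unless $i=1$ and $v=6$. In that case every lattice point
$m \in \partial Q$ is a vertex. Otherwise the line through $R$ and $m$ would contain at most one
vertex, and the same count would give $v \leq 5$. So $Q$ is exceptional.

Now suppose that $R$ is a polygon, with $w$ vertices and $j$ interior lattice points. Note that
$w + j \leq i$. Each vertex of $Q$ lies strictly beyond one of the $w$ edge lines of $R$, so $(*)$
gives $v \leq 2w$. If $R$ is not exceptional, then $w \leq j+4$ by induction, and
\[
v \,\leq\, 2w \,\leq\, w+j+4 \,\leq\, i+4 .
\]
If $R$ is exceptional, then $i=7$ and $v \leq 12$, so we only need to rule out $v=12$. The bounds
$v \leq 6$ and $v \leq 2w$ in our two cases show that the interior hull of any lattice heptagon has
at least four vertices. A $12$-gon is cut by a diagonal into two heptagons, so it has at least eight
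interior lattice points. Hence $v \leq 11 = i+4$.
\end{proof}

\section{Honeycombs}
\label{sec:honeycombs}

It remains to see that our bounds are attained. We use the polygons of \cite[\S 4]{BJMS}.
For integers $a,b,c,d$, let
\[
H_{a,b,c,d} \,=\, \bigl\{ (x,y) \in \R^2 \,:\, 0 \leq x \leq a, \ \ 0 \leq y \leq b, \ \
c \leq x+y \leq d \bigr\} .
\]
We assume that this polygon has $g \geq 2$ interior lattice points. The lines on which $x$, $y$ or
$x+y$ is an integer cut it into triangles of area $1/2$. This honeycomb triangulation is regular.
To see this, let $s: \R \to \R$ interpolate $t^2$ linearly between consecutive integers. Then
$s(x)+s(y)+s(x+y)$ is convex and bends exactly along those lines.

\begin{lemma}
\label{lem:honey}
Equality holds in \eqref{eq:bound} for the honeycomb triangulation of $P = H_{a,b,c,d}$.
\end{lemma}

\begin{proof}
Move each of the six bounding lines inward by one unit. The lattice points of the resulting region
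are the points of $I$. Its vertices are integral, because any two of the forms $x$, $y$, $x+y$ are
coordinates on $\Z^2$. So this region is $Q$.

Suppose that $p \in I$ lies on one of the moved lines. Then one of the six triangles at $p$ has its
opposite side on the original line. That side is outer, so $L_p$ contains the direction of the line.
Every boundary point of $Q$ lies on a moved line, and every vertex of $Q$ lies on two that are not
parallel. Hence equality holds in \eqref{eq:local} for all $p$, and so it holds in \eqref{eq:bound}
by Proposition \ref{prop:rank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Delta$ be any regular unimodular triangulation of a polygon with $g$ interior lattice points
and interior hull $Q$. For $g=2,3$ we have $\dim(\M_\Delta) \leq 3g-3$, which is the value in
\eqref{eq:main}. Let $g \geq 4$. If $Q$ is not an exceptional hexagon, then $v-i \leq 4$. This is
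clear for a segment, and otherwise it is Proposition \ref{prop:vertices}. Corollary \ref{cor:bound}
then gives $\dim(\M_\Delta) \leq 2g+1$. If $Q$ is an exceptional hexagon, then $g=7$ and $v-i=5$, so
$\dim(\M_\Delta) \leq 16$. Thus the right-hand side of \eqref{eq:main} is an upper bound for
$\dim(\M_g^{\rm planar})$.

By Lemma \ref{lem:honey}, the following honeycomb triangulations attain this bound:
\begin{center}
\begin{tabular}{lllccc}
\toprule
$g$ & $P$ & $Q$ & $v$ & $i$ & $\dim(\M_\Delta)$ \\
\midrule
$2$ & $H_{3,2,0,5}$ & $\conv\{(1,1),(2,1)\}$ & $2$ & $0$ & $3$ \\
$3$ & $H_{4,4,0,4}$ & $\conv\{(1,1),(2,1),(1,2)\}$ & $3$ & $0$ & $6$ \\
$2k \geq 4$ & $H_{3,k+1,0,k+4}$ & $[1,2] \times [1,k]$ & $4$ & $0$ & $2g+1$ \\
$2k+1 \geq 5$ & $H_{3,k+3,0,k+3}$ & $\conv\{(1,1),(2,1),(2,k),(1,k{+}1)\}$ & $4$ & $0$ & $2g+1$ \\
$7$ & $H_{4,4,2,6}$ & $(1,1)+H_{2,2,1,3}$ & $6$ & $1$ & $16$ \\
\bottomrule
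\end{tabular}
\end{center}
For $g=7$ we use the last row. Since $\M_\Delta \subseteq \M_P \subseteq \M_g^{\rm planar}$, the
three dimensions agree.
\end{proof}

We end with a comment on individual polygons.

\begin{remark}
For $g \geq 4$, Corollary \ref{cor:bound} shows that $\M_P$ can be full-dimensional in
$\M_g^{\rm planar}$ only if $v-i \geq 4$. For instance, $P = \conv\{(0,0),(2,0),(4,2),(0,4)\}$ has
$g=6$. Its interior hull has the four vertices $(1,1)$, $(2,1)$, $(3,2)$, $(1,3)$ and the interior
point $(2,2)$. Hence $\dim(\M_P) \leq 12$, in agreement with \cite[Theorem 1.3]{CDJMS}. This corrects
an aside in \cite[\S 8]{BJMS}, where $P$ is listed as full-dimensional. That aside has no bearing on
Theorem \ref{thm:main}.
\end{remark}

\end{document}
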